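\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\sL{\mathcal L}
\def\sE{\mathcal E}

\title[Small dilatations and arbitrary singularities]{Small dilatation pseudo-Anosov mapping classes with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hironaka asked whether the minimum dilatation $\delta_g$ of pseudo-Anosov mapping classes in genus $g$ satisfies
$$
\lim_{g\rightarrow\infty}(\delta_g)^g=\frac{3+\sqrt5}{2}.
$$
We prove that this is the correct limit among the mapping classes for which $1$ is neither a root of the Teichm\"uller polynomial nor an eigenvalue on homology. There is no restriction on the number or type of the singularities. The main step extends the sharp inequality of Hironaka and Tsang for fully punctured mapping classes to mapping classes with unpunctured singularities.
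\end{abstract}

\maketitle

\section{Introduction}

Write $S_g$ for the closed oriented surface of genus $g\ge2$. A pseudo-Anosov mapping class $\phi$ of $S_g$ has a dilatation $\lambda(\phi)>1$, and the least of these numbers is denoted by $\delta_g$. Penner \cite{Penner} showed that $\log\delta_g\asymp 1/g$, and McMullen \cite{McM00} asked whether $(\delta_g)^g$ converges. Let $\mu=(1+\sqrt5)/2$. From the fibrations of the mapping torus of the braid $\sigma_1\sigma_2^{-1}$, Hironaka \cite{Hir} obtained $\limsup(\delta_g)^g\le\mu^2$, and she proposed that this bound is the truth.

\begin{question}[Golden Mean Question \cite{Hir}]\label{GM}
Is $\lim_{g\rightarrow\infty}(\delta_g)^g=\mu^2$?
\end{question}

Other families with the same limit appear in \cite{AD,KT}. Kin, Kojima and Takasawa \cite{KKT} proved that $\mu^2$ is optimal among the mapping classes generated by the magic manifold. The strongest general lower bounds concern punctured surfaces, and build on McMullen's work on reciprocal Perron--Frobenius matrices \cite{McM15}.

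\begin{theorem}[Hironaka--Tsang \cite{HT}, Theorem 1.1]\label{HT-thm}
Let $\phi$ be pseudo-Anosov on a surface $Y$ whose punctures form at least two orbits. If every singularity is a puncture, then $\lambda(\phi)^{|\chi(Y)|}\ge\mu^4$.
\end{theorem}

Tsang \cite{Tsang} treated a single orbit of punctures, and Boissy and Lanneau \cite{BL} proved a related inequality by Rauzy induction. These results give the constant in Question~\ref{GM} when there are $o(g)$ singularities. There can, however, be as many as $4g-4$. Puncturing them triples $|\chi|$, and Theorem~\ref{HT-thm} then gives only $\mu^{2/3}\approx1.378$ in place of $\mu^2\approx2.618$.

In this paper we remove the dependence on the singularities, under a condition on one integer. Let $S$ be a closed oriented surface, let $X\subset S$ be a finite, possibly empty, set of punctures, and let $\phi$ be pseudo-Anosov on $S\setminus X$. Let $\Sigma$ be the set of singularities outside $X$. A {\it cycle} of $\phi$ is either a periodic orbit in $S^*=S\setminus(X\cup\Sigma)$, or an orbit of unstable prongs based at points of $X\cup\Sigma$. Writing $|\gamma|$ for the period of a cycle $\gamma$, we set
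$$
\Theta_\phi(t)=\prod_\gamma\bigl(1-t^{|\gamma|}\bigr),\qquad
h_\phi(t)=\det\bigl(1-t\phi_*\,|\,H_1(S;\Q)\bigr).
$$
The product $\Theta_\phi$ is a rational function. When $X\cup\Sigma$ has at least two orbits, it is the specialized Teichm\"uller polynomial of the mapping torus of $\phi|_{S^*}$ (cf.\ \cite{McM00,Parlak}). We call $\phi$ {\it nondegenerate} if $\Theta_\phi(1)\ne0$. For example, $\Theta_\phi(1)=-1$ for Hironaka's examples, and $\Theta_\phi(1)=-2$ for the fibrations of the magic manifold \cite{KKT}.

\begin{theorem}\label{closed-thm}
For each $P<\mu^2$, only finitely many closed $3$-manifolds are mapping tori of nondegenerate pseudo-Anosov mapping classes $\phi$ of some $S_g$ with $\lambda(\phi)^g\le P$.
\end{theorem}

Let $\delta_g^*$ be the minimum dilatation among the pseudo-Anosov mapping classes of $S_g$ with $\Theta_\phi(1)\neq0$ and $h_\phi(1)\ne0$. The second condition says that the mapping torus has first Betti number one.

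\begin{corollary}\label{limit-cor}
$$
\lim_{g\rightarrow\infty}(\delta_g^*)^g=\frac{3+\sqrt5}{2}.
$$
\end{corollary}

Both statements follow from an inequality that holds on every surface.

\begin{theorem}\label{main-thm}
Let $\phi$ be a nondegenerate pseudo-Anosov mapping class of $S\setminus X$, where $X$ contains at least two orbits. Then
$$
\lambda(\phi)^{|\chi(S\setminus X)|}\ge\mu^4,
$$
unless all of the following hold:
\begin{enumerate}
\item $X$ consists of exactly two orbits;
\item $\Sigma$ is a single orbit of $3$-pronged singularities;
\item $\Theta_\phi(1)=-2$ and $h_\phi(1)=0$.
\end{enumerate}
\end{theorem}

Equality holds for $\sigma_1\sigma_2^{-1}$. The exceptional case does occur: fibrations of the Whitehead link exterior have $\lambda^{|\chi|}$ as small as $(2.2966\ldots)^2<\mu^4$ \cite{KKT}. So Theorem~\ref{HT-thm} does not extend to unpunctured singularities without some further hypothesis.

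We do not settle Question~\ref{GM} in full. Our results show that a negative answer would have to come from degenerate mapping classes, or from infinitely many fibrations of one closed manifold with $b_1\ge2$.

The proof does not use a train track, whose size would grow with $|\Sigma|$. We use instead that $\Theta_\phi(1)$ is a nonzero even integer. This limits the number of short cycles, and forces $\Theta_\phi(1)=-2$ for any counterexample. Comparison with the Alexander polynomial then produces enough short cycles for a contradiction. Several ingredients have antecedents. Lefschetz numbers were applied to minimum dilatations by Lanneau and Thiffeault \cite{LT}. The interplay of reciprocity with short cycles is central in \cite{McM15}. Parlak \cite{Parlak} compared the Teichm\"uller and Alexander polynomials through twisted homology. Lemma~\ref{harmonic-lem} is in the tradition of the Fourier method of Blanksby and Montgomery \cite{BM}.

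The polynomials are discussed in Section~\ref{background-section}. Sections~\ref{value-section} and~\ref{prong-section} prove Theorem~\ref{main-thm}, and Section~\ref{closed-section} passes to closed surfaces.

\section{Background and tools}\label{background-section}

We refer to \cite{FLP,Fried,Thurston} for pseudo-Anosov maps and fibered faces. From here through Section~\ref{prong-section}, $X$ contains at least two orbits. We write $\lambda=\lambda(\phi)$, $\Theta=\Theta_\phi$ and $K=|\chi(S\setminus X)|$.

Cycles of prongs at $X$ are called {\it boundary cycles}. There are at least two of them. Each cycle $\gamma$ has a sign $\eta_\gamma$. It is $-1$ if $\gamma$ lies in $S^*$ and $\phi^{|\gamma|}$ exchanges the two unstable half-leaves at its points, and it is $+1$ otherwise. In particular, boundary cycles have sign $+1$.

Let $\sL$ be the integral local system on $S^*$ given by the orientations of the unstable leaves. With $\omega$ denoting an orbit of points, the Alexander polynomial is
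\begin{equation}\label{Alex-eqn}
\Delta(t)=\frac{h_\phi(t)}{(1-t)^2}\prod_{\omega\subset X}\bigl(1-t^{|\omega|}\bigr).
\end{equation}

\begin{proposition}\label{zeta-prop}
\begin{enumerate}
\item $\Theta$ and $\Delta$ are integer polynomials, reciprocal up to sign, of degrees $K+|\Sigma|$ and $K$. All roots of $\Theta$ satisfy $\lambda^{-1}\le|z|\le\lambda$, and $\Theta(\lambda^{-1})=0$.
\item $\Delta(t)=\prod_\gamma(1-\eta_\gamma t^{|\gamma|})\big/\prod_{\omega\subset\Sigma}(1-t^{|\omega|})$.
\item If $\Sigma$ is one orbit of even-pronged points, then $\Theta=(1\pm t^{|\Sigma|})Q$, where $Q$ is an integer polynomial of degree $K$, reciprocal up to sign.
\item If $X\cup\Sigma$ has $r$ orbits, then $2^{r-2}$ divides $\Theta(1)$. If $\sL$ is nontrivial and the fixed space of $\phi$ on $H_1(S^*;\F_2)$ has dimension $k$, then $2^{k-1}$ divides $\Theta(1)$.
\end{enumerate}
\end{proposition}

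\begin{proof}
Let $Y$ be $S^*$ or $S\setminus X$, compactified by boundary circles. Let $\sE$ be a rank one integral local system on $Y$ on which $\phi$ acts, and put
$$
Z(Y,\sE)=\frac{\det(1-t\phi_*\,|\,H_1(Y;\sE\otimes\Q))}{\det(1-t\phi_*\,|\,H_0(Y;\sE\otimes\Q))}.
$$
If $\sE$ is nontrivial, the denominator is $1$. The space $H_1$ is then an extension of a symplectic space by a space of boundary classes, on which $\phi$ has finite order. If $\sE$ is trivial, $\phi$ acts on it by a sign $\epsilon$, and
$$
Z=h_\phi(\epsilon t)(1-\epsilon t)^{-2}\prod_\omega\bigl(1-(\epsilon t)^{|\omega|}\bigr),
$$
where $\omega$ runs over the orbits of punctures of $Y$. There are at least two of these. So in both cases $Z$ is an integer polynomial of degree $|\chi(Y)|$, reciprocal up to sign.

We now apply the Lefschetz formula to the powers of $\phi$.
\begin{itemize}
\item A regular fixed point at which the power acts on $\sL$ by $\eta$ has index $-\eta$.
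\item An invariant boundary circle with $p$ prongs has total index $-p$ if the prongs are fixed, and $0$ otherwise.
\item An interior $p$-pronged fixed point has index $1-p$ if the prongs are fixed, and $1$ otherwise.
\end{itemize}
Wherever prongs are fixed, the action on $\sL$ is trivial. It follows that $Z(S^*,\sL)=\Theta$, and that $Z(S\setminus X,\Z)=\Delta$ is the product in (2). In the situation of (3), $\sL$ extends over $\Sigma$, and $Z(S\setminus X,\sL)=\Theta/(1\pm t^{|\Sigma|})$.

The number of fixed points of $\phi^m$ has growth rate $\lambda$. Thus $-\log\Theta$ has nonnegative coefficients and radius of convergence $\lambda^{-1}$. With reciprocity, this gives the claims about roots.

For (4), summing the boundary circles in each orbit shows that $k\ge r-1$. If $\sL$ is nontrivial, $H_1(S^*;\sL)\otimes\F_2$ is an invariant hyperplane in $H_1(S^*;\F_2)$. The map $1-\phi_*$ has nullity at least $k-1$ on it, so $2^{k-1}$ divides $\Theta(1)$. If $\sL$ is trivial and $\epsilon=-1$, then $2\Theta(1)=\det(1+\phi_*\,|\,H_1(S^*;\Z))$ is divisible by $2^k$. If $\epsilon=1$ and $r\ge3$, then $\Theta(1)=0$.
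\end{proof}

We also need versions in several variables. Let $N$ be the mapping torus of $\phi$ on $S\setminus X$, and let $H=H_1(N;\Z)/\mathrm{torsion}$. Suspension assigns to each cycle, and to each singular orbit, a class in $H$. We write $z^v$ for the element of $\Z[H]$ given by $v\in H$. Define $\widehat\Theta$ and $\widehat\Delta$ by the products above, with $t^{|\gamma|}$ and $t^{|\omega|}$ replaced by $z^\gamma$ and $z^\omega$. Let $2d$ be the sum of the classes of all cycles of prongs.

\begin{proposition}\label{multi-prop}
The series $\widehat\Theta$ and $\widehat\Delta$ lie in $\Z[H]$. If $\Theta(1)\neq0$, the coefficients of $\widehat\Theta$ are invariant under $v\mapsto d-v$. The classes of the cycles generate $H$.
\end{proposition}

\begin{proof}
Every primitive class $\alpha\in H^1(N;\Z)$ whose ray is near that of the given fibration is dual to a cross-section of the suspension flow, with pseudo-Anosov return map \cite{Fried}. The polynomials of the return map are the specializations of $\widehat\Theta$ and $\widehat\Delta$ at $\alpha$. By the Euler--Poincar\'e formula, the first has degree $\alpha(d)$, and the second has at most that degree.

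Only finitely many sums of closed orbits have period below a given bound. So for any $v$ we can choose $\alpha$ to separate each of $v$ and $d-v$ from all other such sums. Proposition~\ref{zeta-prop}(1) now shows that both series have finite support, and that $\widehat\Theta$ is symmetric up to sign. The sign is $+$ when $\Theta(1)\ne0$.

If the cycles generated a proper subgroup of $H$, every closed regular orbit would lift to a closed orbit in some nontrivial connected finite abelian cover. But the lifted flow is again the suspension of a pseudo-Anosov map, and hence is transitive. Some orbit segment therefore joins a small flow box to a nontrivial deck translate. Closing up its projection gives an orbit that does not lift.
\end{proof}

\section{The value of the Teichm\"uller polynomial at one}\label{value-section}

Put $\kappa=K\log\lambda$ and $\kappa_0=4\log\mu=1.92484\ldots$. In this section and the next we assume that
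$$
\Theta(1)\ne0\qquad\mbox{and}\qquad\kappa<\kappa_0,
$$
and we deduce conditions (1)--(3) of Theorem~\ref{main-thm}. By Theorem~\ref{HT-thm}, $\Sigma$ is not empty. So $\Theta$ is palindromic and $\Theta(1)$ is even.

The {\it length} of an orbit, or of a monomial in $t$, is its period or degree divided by $K$. Let $\ell_1\le\ell_2\le\cdots$ be the lengths of the cycles. Let $c$ be the total length of the boundary cycles, and let $2L=1+|\Sigma|/K$ be the length of the top term of $\Theta$. If $s\in\Sigma$ has $p_s$ prongs, the Euler--Poincar\'e formula reads
\begin{equation}\label{Euler-eqn}
c+\frac1K\sum_{s\in\Sigma}(p_s-2)=2.
\end{equation}
Hence $1/2<L<3/2$ and
\begin{equation}\label{two-eqn}
\ell_1+\ell_2\le c\le3-2L.
\end{equation}

For $T>0$ let
$$
G(T)=\sum_{m\ge1}\frac{2}{m(e^{2mT}+1)}.
$$
Each summand is a decreasing convex function of $T$.

\begin{lemma}\label{harmonic-lem}
We have $\sum_iG(\kappa_0\ell_i)\le\kappa_0L-\log2$.
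\end{lemma}

\begin{proof}
The function $\log|1-z|+\log|1-z^{-1}|$ is subharmonic on the annulus $\lambda^{-1}\le|z|\le\lambda$. On the boundary it agrees with the harmonic function
$$
\log\lambda-2\sum_{k\ge1}\frac{\mathrm{Re}(z^k+z^{-k})}{k(\lambda^{2k}+1)},
$$
so it is bounded above by that function. Sum over the $2KL$ roots of $\Theta$. Their $k$-th and $(-k)$-th power sums both equal the sum of the periods $|\gamma|$ that divide $k$. We obtain
$$
\log|\Theta(1)|\le\kappa L-\sum_iG(\kappa\ell_i).
$$
Finally, $|\Theta(1)|\ge2$ and $\kappa<\kappa_0$.
\end{proof}

\begin{corollary}\label{five-cor}
We have $\ell_4+\ell_5\ge L$.
\end{corollary}

\begin{proof}
Otherwise $\ell_3,\ell_4,\ell_5$ have average less than $L/2$. Let $G_3$ be the sum of the first three terms of $G$. Convexity, (\ref{two-eqn}) and Lemma~\ref{harmonic-lem} give $F(L)\le0$, where
$$
F(L)=2G_3\bigl(\kappa_0(\tfrac32-L)\bigr)+3G_3(\kappa_0L/2)-\kappa_0L+\log2.
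$$
The function $F$ is convex on $(0,3/2)$. To three places, its values at $1.05$, $1.10$ and $1.15$ are $0.100$, $0.074$ and $0.084$. Extending the two secants shows that $F>0.04$ everywhere, a contradiction.
\end{proof}

Write $\nabla_af(u)=f(u)-f(u-a)$. Call a function $f$ {\it admissible} if it is $C^1$ and piecewise smooth, vanishes for $u\le0$, and has nondecreasing second derivative. The next lemma lets us discard all but a few cycles.

\begin{lemma}\label{difference-lem}
Let $f$ be admissible, and let $0<a_1\le a_2\le\cdots$ tend to infinity. Put $D_k=\nabla_{a_1}\cdots\nabla_{a_k}f(L)$.
\begin{enumerate}
\item If $a_4+a_5\ge L$, then $D_0\ge D_1\ge D_2\ge\cdots$.
\item For $k\le3$, $D_k$ is nondecreasing in each $a_i$. It does not decrease if two of the $a_i$ are moved toward each other with their sum fixed.
\item For $k\le2$, $D_k$ is nondecreasing in $L$.
\end{enumerate}
\end{lemma}

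\begin{proof}
We have
\begin{equation}\label{integral-eqn}
\nabla_a\nabla_bf(u)=\int_0^a\!\!\int_0^bf''(u-s-s')\,ds\,ds'.
\end{equation}
So all differences of $f$ of order at most three are nonnegative. This gives the monotonicity claims in (2) and (3). The remaining claim in (2) holds because $f$ and $\nabla_af$ are convex.

For (1), note that $D_k-D_{k+1}=\nabla_{a_1}\cdots\nabla_{a_k}f(L-a_{k+1})$. If $k\ge4$, then $L-a_{k+1}\le a_4$, so the operators $\nabla_{a_j}$ with $j\ge4$ have no effect at this point. In all cases we are left with a difference of order at most three.
\end{proof}

We use two admissible functions. For $u\ge0$ they are
$$
\psi(u)=2\cosh\kappa u-2,\qquad\rho(u)=\kappa u\sinh\kappa u-\psi(u).
$$
Let $b_u$ be the coefficient of length $u$ in $\Theta$, and put
$$
\Phi(s)=e^{sL}\Theta(e^{-s/K})=b_L+\sum_{u<L}2b_u\cosh s(L-u).
$$
Then $\Phi(0)=\Theta(1)$ and $\Phi(\kappa)=0$. Also $\Phi'(\kappa)\ge0$, since $\Phi>0$ beyond $\kappa$. Expanding the product that defines $\Theta$ gives
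\begin{align}
\Bigl(\prod_i\nabla_{\ell_i}\Bigr)\psi(L)&=\Phi(\kappa)-\Phi(0)=-\Theta(1),\label{psi-eqn}\\
\Bigl(\prod_i\nabla_{\ell_i}\Bigr)\rho(L)&=\tfrac\kappa2\Phi'(\kappa)+\Theta(1)\ge\Theta(1).\label{rho-eqn}
\end{align}

\begin{proposition}\label{two-prop}
We have $\Theta(1)=-2$. The set $X$ has exactly two orbits, and $\Sigma$ is a single orbit, of length $n>1/3$.
\end{proposition}

\begin{proof}
Let $a=3/2-L$ and $\tau=\kappa a$, so that $\kappa L+\tau<\log\mu^6$. By Corollary~\ref{five-cor}, Lemma~\ref{difference-lem} and (\ref{two-eqn}), the left sides of (\ref{psi-eqn}) and (\ref{rho-eqn}) are at most $\nabla_a^2\psi(L)$ and $\nabla_a^2\rho(L)$. We estimate these by (\ref{integral-eqn}) in the variable $x=\kappa u$, using $y(1-y)^2\le4/27$ on $[0,1]$.

For $x>0$, the second derivative of $\psi$ in $x$ is $e^x+e^{-x}$. Hence
$$
\nabla_a^2\psi(L)\le e^{\kappa L}(1-e^{-\tau})^2+\tau\le\tfrac4{27}\mu^6+\tau<2.66+\tau.
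$$
This is less than $4$ if $\tau\le1.3$. If $\tau>1.3$, then $\kappa L<1.59$ and $\nabla_a^2\psi(L)\le\psi(L)<3.2$. Thus $\Theta(1)>-4$.

The second derivative of $\rho$ in $x$ is $x\sinh x\le e^{3x/2-1}$. Hence
$$
\nabla_a^2\rho(L)\le\frac4{9e}\,e^{3\kappa L/2}(1-e^{-3\tau/2})^2\le\frac4{9e}\cdot\frac4{27}\,\mu^9<1.85.
$$
Thus $\Theta(1)<2$. Being even and nonzero, $\Theta(1)$ equals $-2$. By Proposition~\ref{zeta-prop}(4), $X\cup\Sigma$ has only three orbits.

Finally, (\ref{psi-eqn}) gives $\psi(L)\ge2$. So $L>0.68$ and $n=2L-1>1/3$.
\end{proof}

The same identity shows that the shortest cycles cannot be too short.

\begin{proposition}\label{short-prop}
\begin{enumerate}
\item[(a)] $\ell_1+\ell_2+\ell_3>3/2$.
\item[(b)] If $n<1$, then $\ell_1+\ell_2>3/2-n$.
\item[(c)] If $L\le1$, then $\ell_1+\ell_2>3/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{psi-eqn}) and Lemma~\ref{difference-lem}, both $\nabla_{\ell_1}\nabla_{\ell_2}\psi(L)$ and $\nabla_{\ell_1}\nabla_{\ell_2}\nabla_{\ell_3}\psi(L)$ are at least $2$. By (\ref{integral-eqn}), both increase strictly with $\kappa$ when the lengths are held fixed. So it suffices to take $\kappa=\kappa_0$ in the definition of $\psi$, and to show that the failure of any statement makes one of these differences at most $2$. For this value of $\kappa$,
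$$
\psi(\tfrac14)=\sqrt5-2,\quad\psi(\tfrac12)=1,\quad\psi(\tfrac34)=2\sqrt5-2,\quad\psi(1)=5.
$$
We use Lemma~\ref{difference-lem}(2) and (3) throughout.

Suppose (a) fails and $L\le1$. The third difference is at most
$$
\nabla_{1/2}^3\psi(L)=\psi(L)-3\psi(L-\tfrac12)=4-2\cosh\kappa_0(1-L)\le2.
$$

Suppose (a) fails and $L>1$. Put $a=3/2-L<1/2$. By (\ref{two-eqn}), the third difference is at most
$$
\nabla_a^2\nabla_{3/2-2a}\psi(L)=\psi(a)(2\cosh w-1),\qquad w=\kappa_0(\tfrac32-2a).
$$
This equals $2$ at $a=1/2$. Its logarithmic derivative with respect to $\kappa_0a$ is
$$
\coth(\kappa_0a/2)-\frac{4\sinh w}{2\cosh w-1},
$$
which vanishes at $a=1/2$. As $\kappa_0a$ decreases from $\kappa_0/2$, the first term grows at rate at least $2$. The fraction grows at rate $8(2-\cosh w)/(2\cosh w-1)^2\le1$. So the logarithmic derivative is nonnegative on $(0,1/2]$, and the difference is at most $2$.

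Suppose (b) fails. With $a=3/4-n/2$, the second difference is at most $k(n)=\nabla_a^2\psi(\frac{1+n}2)$. For $1/3<n\le2/3$,
$$
k(n)=\psi(\tfrac{1+n}2)-2\psi(n-\tfrac14).
$$
This is concave, since $\frac12\cosh(5\kappa_0/6)<4$. Moreover $k(1/2)=2$ and $k'(1/2)=0$, so $k(n)\le2$. For $2/3\le n<1$, we have $k(n)=2\psi(a)\cosh\kappa_0(\frac54-2a)$. This increases with $a$, because $\coth(\kappa_0a/2)>2$. Hence $k(n)\le k(2/3)\le2$.

Suppose (c) fails. The second difference is at most $\nabla_{3/8}^2\psi(1)=1.975\ldots$.
\end{proof}

\begin{corollary}\label{three-cor}
The points of $\Sigma$ are $3$-pronged.
\end{corollary}

\begin{proof}
Suppose they have $p$ prongs, so that $c=2-(p-2)n$. If $p\ge5$, then $n<2/3$ and $\ell_1+\ell_2\le2-3n<3/2-n$. This contradicts Proposition~\ref{short-prop}(b).

If $p=4$, then $L<1$. By Proposition~\ref{zeta-prop}(3), $\Theta=(1+t^{|\Sigma|})Q$, where $Q$ is palindromic of degree $K$, with $Q(1)=-1$ and $Q(\lambda^{-1})=0$. Since $2n>1/2$, the polynomial $Q$ agrees with $(1-t^{|\Sigma|})\Theta$ through length $1/2$. The derivation of (\ref{psi-eqn}), applied to $Q$, gives
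$$
1=\nabla_n\Bigl(\prod_i\nabla_{\ell_i}\Bigr)\psi(\tfrac12).
$$
At most three of the numbers $n,\ell_1,\ell_2,\dots$ are less than $1/4$. Indeed $n>1/3$, and $4G(\kappa_0/4)>2.2$ exceeds the bound in Lemma~\ref{harmonic-lem}. So Lemma~\ref{difference-lem}(1) applies with $1/2$ in place of $L$. It gives $1\le\psi(1/2)$, which is false for $\kappa<\kappa_0$.
\end{proof}

\section{A single orbit of three-pronged singularities}\label{prong-section}

To finish the proof of Theorem~\ref{main-thm}, we must show that $h_\phi(1)=0$. Assume the contrary. By (\ref{Alex-eqn}), $\Delta(1)\ne0$, so $\Delta$ is palindromic. Since $X$ has two orbits, $H$ has rank two. We also know that
$$
2L=1+n,\qquad c=2-n=3-2L,\qquad n>1/3.
$$
Let $x$ and $y$ be two shortest cycles, with lengths $\ell_1,\ell_2$ and signs $\eta_1,\eta_2$. The next two propositions contradict each other. In their proofs, (a), (b) and (c) refer to Proposition~\ref{short-prop}.

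\begin{proposition}
We have $\ell_1+\ell_2\le L$.
\end{proposition}

\begin{proof}
Suppose not. Then the terms of $\widehat\Theta$ of length at most $L$ are $1$ and the terms $-z^\gamma$ for single cycles $\gamma$. Identify cycles with their classes in $H$. By symmetry and $\Theta(1)=-2$, after a suitable choice of $x$ and $y$ in case of ties,
$$
\widehat\Theta=1-z^x-z^y-z^{d-x}-z^{d-y}+z^d,\qquad\ell_2\le L.
$$
The series $-\log\widehat\Theta$ is a sum of positive terms, among which is $z^\gamma$ for every cycle $\gamma$. So every cycle is a sum of copies of $x$, $y$, $d-x$ and $d-y$. By Proposition~\ref{multi-prop}, the classes $x,y,d$ generate $H$.

Let $\sigma\in H$ be the class of the singular orbit. Then $\widehat\Theta\equiv(1-z^\sigma)\widehat\Delta\pmod2$. Hence each coset of $\Z\sigma$ contains an even number of the six exponents above, counted with multiplicity.

{\it Case 1: $d=k\sigma$ for an integer $k$.} Then $kn=1+n$, so $k$ is $2$ or $3$. One of $x,y$ lies outside $\Q\sigma$. Modulo $\sigma$, it is not congruent to $0$ or to its own negative. Therefore $y\equiv\pm x$, that is, $x+y=j\sigma$ or $y-x=j\sigma$ with $j\ge0$. Since $x$, $j\sigma$ and $k\sigma$ generate $H$, we have $\gcd(j,k)=1$.

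If $x+y=j\sigma$, then $k/2<j\le k$. So $(k,j)=(3,2)$, which gives $n=1/2$ and $\ell_1+\ell_2=1$. If $y-x=j\sigma$, then $j<k/2$. So $(k,j)=(3,1)$, which gives $n=1/2$, $\ell_2\le3/4$ and $\ell_1\le1/4$. Both outcomes contradict (b).

{\it Case 2: $d\notin\Z\sigma$.} One of the four middle exponents is then of the form $u=j\sigma$ with $j\ge1$. Let $v$ and $d-v$ be the two middle exponents other than $u$ and $d-u$. If either lay in $\Z\sigma$, that coset would contain exactly three exponents. So neither is congruent to $0$ or to $d$, and they must be congruent to each other. Label them so that $d-2v=k\sigma$ with $k\ge0$. Now $v$, $j\sigma$ and $k\sigma$ generate $H$. Hence $\gcd(j,k)=1$, and $\sigma,d$ are linearly independent.

Put $m=\max(j,k)$. The linear functional that takes the values $1$ on $\sigma$ and $m$ on $d$ is nonnegative on $u$, $d-u$, $v$ and $d-v$. It is therefore nonnegative on all cycles. The boundary cycles sum to $2d-3\sigma$, so $2m\ge3$.

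If $j=1$, then $k\ge2$, and the lengths of $u$ and $v$ give
$$
\ell_1+\ell_2\le n+(L-kn/2)\le L,
$$
contrary to our supposition. If $j\ge2$, then $k\ge1$ and $n<1$, and the lengths of $d-u$ and $v$ give
$$
\ell_1+\ell_2\le(1-n)+\tfrac12,
$$
contrary to (b).
\end{proof}

\begin{proposition}
We have $\ell_1+\ell_2>L$.
\end{proposition}

\begin{proof}
Suppose that $\ell_1+\ell_2\le L$. Then $n>2/3$ by (b), and $\ell_1+\ell_2\le\min(L,c)\le1$. By (a), $\ell_3>1/2$. Write $[u]$ for the monomial of length $u$. By Proposition~\ref{zeta-prop}(2), $\Delta$ agrees through length $1/2$ with
\begin{equation}\label{product-eqn}
(1-\eta_1[\ell_1])(1-\eta_2[\ell_2]).
\end{equation}

{\it Case 1: $\ell_2>1/2$.} Then $\ell_1<1/2$, and symmetry gives
$$
\Delta=1-\eta_1[\ell_1]-\eta_1[1-\ell_1]+[1].
$$
As $\Delta(1)\ne0$, we have $\eta_1=-1$. So $x$ is not a boundary cycle, and $\ell_2\le c/2=3/2-L$. It follows that $L<1$ and $\ell_2<2/3<n$. By (a), $\ell_3>3/2-L\ge\ell_2$. Thus nothing cancels the term of $\Delta$ contributed by $y$. This forces $\ell_2=1-\ell_1$, contrary to $\ell_1+\ell_2\le L<1$.

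In the remaining cases $\ell_2\le1/2$. Then (a) and (b) give
\begin{equation}\label{gap-eqn}
\ell_3>1-\ell_1\qquad\mbox{and}\qquad n>1-\ell_1.
\end{equation}
So $\Delta$ agrees with (\ref{product-eqn}) through length $1-\ell_1$.

{\it Case 2: $\ell_2\le1/2$ and $L\ge1$.} Here $c\le1<\ell_1+\ell_3$. So the boundary cycles are $x$ and $y$, and $\eta_1=\eta_2=1$. If $\ell_1=1/2$, then $\Delta=1-2[\frac12]+[1]$, which vanishes at $1$. If $\ell_1<1/2$, the coefficient of $[\ell_1]$ is negative and that of $[1-\ell_1]$ is not. This violates symmetry.

{\it Case 3: $\ell_2\le1/2$ and $L<1$.} By (c), $\ell_1+\ell_2>3/4$, so $1/4<\ell_1<1/2$. Then $\ell_2<1-\ell_1<\ell_1+\ell_2$, and $[1-\ell_1]$ does not occur in $\Delta$. By symmetry, neither does $[\ell_1]$. Hence $\ell_1=\ell_2=\ell>3/8$, $\eta_1=-\eta_2$, and $\Delta=1+[1]$.

By (\ref{gap-eqn}), the product formulas through length $L$ read
\begin{align*}
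\Delta&=1-[2\ell]+[n]-\sum_{i\ge3}\eta_i[\ell_i]+\cdots,\\
\Theta&=1-2[\ell]+[2\ell]-\sum_{i\ge3}[\ell_i]+\cdots,
\end{align*}
where $\eta_i$ is the sign of the $i$-th cycle. Note that $2\ell\le L$ and $n<L$. All nonconstant terms of $\Delta$ in this range must cancel.

We claim that $\ell_3<L$ and $\ell_4\le L$. If $n\ne2\ell$, the cancellation requires further cycles of lengths $n$ and $2\ell$, and the claim follows. Suppose $n=2\ell$. One of $x,y$ has sign $-1$, so there is a boundary cycle other than $x$ and $y$. Its length is at most
$$
c-\ell=2-3\ell<\ell+\tfrac12=L.
$$
Its term in $\Delta$ must be cancelled by another cycle of the same length. This proves the claim.

Since $\Theta$ is palindromic, terms of length less than $L$ count twice in $\Theta(1)$, and terms of length $L$ count once. Therefore $\Theta(1)\le2-4+2-3=-3$, contrary to Proposition~\ref{two-prop}.
\end{proof}

Thus $h_\phi(1)=0$. With Proposition~\ref{two-prop} and Corollary~\ref{three-cor}, this proves Theorem~\ref{main-thm}.

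\section{Minimal dilatations for closed surfaces}\label{closed-section}

For $\phi$ pseudo-Anosov on $S_g$, let $M(\phi)$ be the mapping torus, and let $M^*(\phi)$ be the exterior of its singular orbits. Farb, Leininger and Margalit \cite[Theorem 1.1]{FLM} proved that, for each $P$, the mapping classes with $\lambda(\phi)^g\le P$ give only finitely many manifolds $M^*(\phi)$.

\begin{proof}[Proof of Theorem~\ref{closed-thm}]
Suppose that there are nondegenerate $\phi_i$ of genus $g_i$ with $\lambda(\phi_i)^{g_i}\le P<\mu^2$, and with pairwise distinct mapping tori. In a fixed genus there are finitely many conjugacy classes of bounded dilatation, so $g_i\rightarrow\infty$. Pass to a subsequence with $M^*(\phi_i)=M^*$ fixed. We may also assume that, on each boundary torus, the boundary slopes of the fibers are either all equal or pairwise distinct.

Fill the tori of the first kind along their common slopes, and call the result $N$. It is the mapping torus of $\phi_i$ on $S_{g_i}\setminus X_i$, for a set $X_i$ of singularities. Since the $M(\phi_i)$ are distinct, $N$ has boundary. For each boundary torus $T$ the slopes vary, so the restriction map
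\begin{equation}\label{restriction-eqn}
H^1(N;\Q)\longrightarrow H^1(T;\Q)
\end{equation}
is onto. By Poincar\'e duality this is impossible if $T$ is the whole boundary. Hence $X_i$ contains at least two orbits.

The class $\alpha_i\in H^1(M^*;\Z)$ of the fibration has Thurston norm at most $6g_i-6$. Since $M^*$ is hyperbolic, this is a genuine norm \cite{Thurston}. So the restriction of $\alpha_i$ to $T$ has size $O(g_i)$. That restriction is $m_i$ times a primitive class, where $m_i$ is the number of points of $X_i$ in the corresponding orbit. The primitive classes are pairwise distinct, so $m_i=o(g_i)$. Consequently $|\chi(S_{g_i}\setminus X_i)|=2g_i+o(g_i)$, and for large $i$,
$$
\lambda(\phi_i)^{|\chi(S_{g_i}\setminus X_i)|}<\mu^4.
$$
Thus $\phi_i$ satisfies conditions (1)--(3) of Theorem~\ref{main-thm}.

The local system $\sL$ is nontrivial around a $3$-pronged point. Since $\Theta_{\phi_i}(1)=-2$, Proposition~\ref{zeta-prop}(4) gives $\dim H_1(M^*;\F_2)=k+1\le3$. There are three boundary tori, so $b_1(M^*)=3$ and $H_1(M^*;\Z)$ has no $2$-torsion. Now $\sL$ extends to $M^*$, so the meridian of the $3$-pronged orbit is nonzero in $H_1(M^*;\F_2)$. It therefore has infinite order in $H_1(M^*;\Z)$, and $b_1(N)=2$.

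It follows that (\ref{restriction-eqn}) is an isomorphism. The classes that vanish on the filling slope in $T$ then form a line, and $b_1(M(\phi_i))=1$. This contradicts $h_{\phi_i}(1)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit-cor}]
A manifold with $b_1=1$ has only one fiber genus. So Theorem~\ref{closed-thm} gives $\liminf(\delta_g^*)^g\ge\mu^2$.

For the upper bound we use the examples of \cite[Sections 3 and 4]{Hir}. In every large genus $g$, Hironaka finds a cross-section of the suspension flow of $\sigma_1\sigma_2^{-1}$ whose return map extends to a pseudo-Anosov map $\phi_g$ of $S_g$. The singularities of $\phi_g$ are exactly the filled punctures, and $\lambda(\phi_g)^g\rightarrow\mu^2$.

For the braid itself, acting on the sphere with four punctures, Proposition~\ref{zeta-prop}(1) and (\ref{Alex-eqn}) give $\Theta=1-3t+t^2$ and $\Delta=1+t+t^2$. The polynomials of all cross-sections are specializations of the same $\widehat\Theta$ and $\widehat\Delta$. They therefore take the values $-1$ and $3$ at $t=1$. Hence $\Theta_{\phi_g}(1)\ne0$, and $h_{\phi_g}(1)\ne0$ by (\ref{Alex-eqn}).
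\end{proof}

A positive answer to both parts of the following question would complete the solution of Question~\ref{GM}.

\begin{question}
Does Theorem~\ref{closed-thm} hold for degenerate mapping classes? Does every fibration of a closed hyperbolic $3$-manifold with $b_1\ge2$ satisfy $\lambda^{g-1}\ge\mu^2$?
\end{question}

\end{document}
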